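\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\def\bR{\mathbb R}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\id{\mathrm I}
\def\eps{\varepsilon}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Rumin complexes on singular filtered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Rumin complex to manifolds filtered by finitely generated modules of vector fields, with no condition on ranks. The complex is homotopy equivalent to the de Rham complex through differential operators, and the two constructions compared by Fischer and Tripaldi in the regular case still agree. For H\"ormander vector fields it starts with the horizontal gradient, and on a compact manifold it has an $L^p$ Hodge decomposition without loss of horizontal derivatives. For locally analytic filtrations of compact manifolds there is a canonical choice up to weighted homotopy, which reduces to Rumin's complex wherever the latter is defined. The complex has finite rank in each degree but may have infinite length. We show that this is necessary: a weighted complex of finite type and finite length equivalent to the de Rham complex exists if and only if the filtration is regular.
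\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The Rumin complex \cite{Rum90,Rum99,Rum05} computes de Rham cohomology with operators adapted to a subRiemannian structure. Fischer and Tripaldi \cite{FT} constructed it globally on filtered Riemannian manifolds in two ways, one following Rumin and one modelled on parabolic geometry \cite{CSS,CD}. Their main result \cite[Corollary 4.9 and Theorem 4.12]{FT} is that the two differentials $d_c$ and $D$ are equal and compute the de Rham cohomology.

Two conditions on ranks underlie this result. The filtration must consist of subbundles of $TM$. In addition, the osculating Lie algebras must have locally constant Betti numbers, since otherwise the projections used there are discontinuous (see Remark \ref{rem_jump}); we read \cite{FT} with this assumption. The first condition fails for the Martinet distribution and the Grushin plane, which are proposed as directions for future work in \cite[Section 1.3]{FT}. Here we remove both conditions.

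\subsection{Sketch of the construction and of the results}
Let $\cF^1\subseteq\dots\subseteq\cF^s=\Gamma(TM)$ be finitely generated modules of smooth vector fields with $[\cF^i,\cF^j]\subseteq\cF^{i+j}$. When their ranks jump, $T^*M$ has no decomposition into subbundles of pure weight. We therefore enlarge the algebra of forms. We take generators of degree one dual to generators of the $\cF^i$, and generators of higher degree dual to the relations between them. This gives a differential algebra with weights $(\Omega_V^\bullet,d_V)$, which we call a \emph{model} of $\cF$. From it we extract a complex $(E_0^\bullet,D)$ of differential operators between vector bundles of finite rank. Our results are the following.

\smallskip

$\bullet$ \emph{Existence} (Theorem \ref{thm_main}). Every such $\cF$ has a model. We have $D=d_c$, and $(E_0^\bullet,D)$ is homotopy equivalent to the de Rham complex through differential operators. If $\cF$ is generated by H\"ormander vector fields $X_1,\dots,X_m$, we can arrange that $Df=(X_1f,\dots,X_mf)$ on functions.

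\smallskip

$\bullet$ \emph{Uniqueness} (Theorem \ref{thm_canonical}). Under a finiteness condition, which holds if $M$ is compact and $\cF$ is locally analytic, there is a canonical weighted homotopy class of such complexes. Near each point and up to any given degree, it has a smallest member, unique up to conjugation. Where the two conditions on ranks hold, this is the complex of \cite{FT}.

\smallskip

$\bullet$ \emph{Length} (Theorem \ref{thm_length}). Like Rumin's, our complexes are of finite type: they are exact on weighted jets of high order. A complex with this property and equivalent to the de Rham complex is nonzero in \emph{every} degree as soon as $\cF$ has a singular point. On the Grushin plane the smallest ranks in the canonical class are $1,2,3,3,3,\dots$

\smallskip

$\bullet$ \emph{Hodge decomposition} (Theorem \ref{thm_hodge}). For arbitrary H\"ormander vector fields on a compact manifold, $\id=R+DQ+QD$. Here $R$ projects onto a copy of the de Rham cohomology, and $Q$ regains in $L^p$, $1<p<\infty$, all the horizontal derivatives that $D$ uses.

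\subsection{Novelty and future works}
The closest work on singular structures that we know of is by Calin, Chang and Eastwood \cite{CCE}. They obtain complexes for two Grushin distributions and for the Martinet distribution, by symmetry reduction from the Heisenberg and Engel groups. Our construction needs no symmetry and always gives a locally exact complex; see Appendix \ref{sec_grushin} for a comparison.

In the regular case, the analytic theory is due to Rumin \cite{Rum99,Rum05} and to Dave and Haller \cite{DH}. The recent spectral complexes of \cite{Tri} also belong to that case. Grong and Tripaldi \cite{GT} extract a subcomplex, unique up to isomorphism, from any filtered complex of finite depth. They use complements of vector spaces, which need not lead to vector bundles or differential operators when ranks jump.

Several of our tools are borrowed. Models are Chevalley--Eilenberg algebras of Lie $\infty$-algebroids, and Section \ref{subsec_strict} is a weighted version of the construction of Laurent-Gengoux, Lavau and Strobl \cite{LLS} for singular foliations. The use of free Lie algebras goes back to Rothschild and Stein \cite{RS}, and the use of Cartan's formula to obtain hypoellipticity to Rumin \cite{Rum99}. The algebra in Section \ref{subsec_D} is that of \cite{Rum99,DH,FT}. The uniqueness of the smallest complex parallels that of minimal filtered resolutions \cite{GO}. What is new, to our knowledge, is the use of weighted models in place of forms, their existence for every smooth $\cF$, and the four results above in the singular setting.

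We leave two questions open. We do not know whether the estimates of Theorem \ref{thm_hodge} alone, without the finite type condition, force infinite length. We also prove these estimates only for filtrations generated in weight one; the calculus of \cite{AMY} may give the general case. The second complex $\tilde D$ of \cite{FT} is not considered here.

\subsection{Organisation of the paper}
Section \ref{sec_prelim} fixes the language of weights. Models are built in Section \ref{sec_models}, and the four theorems are proved in Section \ref{sec_sub}. The appendices treat the Grushin plane and the Martinet distribution.

\section{Preliminaries}\label{sec_prelim}

Throughout, $M$ is a connected smooth manifold of dimension $n$ without boundary. Vector bundles are real and of finite rank, so their sections form finitely generated projective $C^\infty(M)$-modules.

\subsection{Lie filtrations}
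A \emph{Lie filtration} (compare \cite{AMY,LM}) is a chain of finitely generated $C^\infty(M)$-modules
$$
0=\cF^0\subseteq\cF^1\subseteq\dots\subseteq\cF^s=\Gamma(TM),\qquad [\cF^i,\cF^j]\subseteq\cF^{i+j},
$$
where $\cF^i=\cF^s$ for $i>s$. We restrict it to an open set by restricting generators.

The \emph{weights at $x\in M$} are the integers $1\le w_1(x)\le\dots\le w_n(x)$ determined by
$$
\#\{j: w_j(x)\le i\}=\dim\{Y(x):Y\in\cF^i\}.
$$
The right-hand side is lower semicontinuous, so $w_j(y)\le w_j(x)$ for $y$ near $x$. The point $x$ is \emph{regular} if all the $w_j$ are constant near $x$, and \emph{singular} otherwise.

\begin{ex}
All points are regular exactly when each $\cF^i$ is the module of sections of a subbundle. We then call $\cF$ regular. These are the filtered manifolds of \cite{FT}.
\end{ex}

\begin{ex}\label{ex_sR}
Let $X_1,\dots,X_m$ be vector fields whose brackets of length at most $s$ span $TM$, and let $\cF^i$ be generated by the brackets of length at most $i$. We call this the \emph{subRiemannian case}. The rank of $(X_1,\dots,X_m)$ is allowed to vary.
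\end{ex}

\subsection{Weighted bundles and complexes}
Let $\cD^r$ be the span of the operators $fY_1\cdots Y_l$ with $f\in C^\infty(M)$, $l\geq 0$, $Y_j\in\cF^{i_j}$ and $i_1+\dots+i_l\le r$. Thus $\cD^r=0$ for $r<0$, $\cD^0=C^\infty(M)$ and $\cD^r\cD^{r'}\subseteq\cD^{r+r'}$.

A \emph{weighted bundle} is a vector bundle with a decomposition $E=\oplus_{w\in\mathbb N_0}E_{[w]}$. We write $E_{[\le w]}$ and $E_{[\ge w]}$ for the partial sums. Weights add in tensor products, and the dual of $E_{[w]}$ also carries the label $w$.

\begin{definition}
A differential operator $T:\Gamma(E)\to\Gamma(E')$ has \emph{graded order at most $r$} if, in local frames, each block $T_{w'w}:\Gamma(E_{[w]})\to\Gamma(E'_{[w']})$ has entries in $\cD^{w'-w+r}$. It is \emph{admissible} if this holds with $r=0$.
\end{definition}

Graded orders add under composition. A bundle map is admissible exactly when it does not decrease weights. If $T$ is admissible, then $\gr T:=\oplus_wT_{ww}$ is a bundle map, and $\gr$ respects composition.

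\begin{lemma}\label{lem_inv}
If $T$ is admissible and $\gr T$ is invertible, then $T$ has an admissible inverse.
\end{lemma}

\begin{proof}
The admissible operator $B=\id-(\gr T)^{-1}T$ strictly increases weights, so it is nilpotent. The inverse is the finite sum $\sum_{j\ge0}B^j(\gr T)^{-1}$.
\end{proof}

A \emph{weighted complex} $(E^\bullet,D)$ is a sequence of weighted bundles $E^k$, $k\ge0$, with admissible operators $D:\Gamma(E^k)\to\Gamma(E^{k+1})$ such that $D^2=0$. Two complexes of differential operators are \emph{equivalent} if they are homotopy equivalent, with chain maps and homotopies given by differential operators. Two weighted complexes are \emph{admissibly equivalent} if all these operators can be taken admissible. In that case, applying $\gr$ gives a homotopy equivalence between the complexes of vector spaces $(E^\bullet_x,\gr D)$ at each point $x$.

\subsection{Weighted jets}
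Fix $x\in M$ and write $w_j=w_j(x)$. For a multi-index $\alpha$, put $[\alpha]=\sum_jw_j\alpha_j$. For $r\in\mathbb Z$, let $I^r$ be the space of germs $f$ at $x$ such that $Tf(x)=0$ for all $T\in\cD^{r-1}$. Then $\cD^iI^r\subseteq I^{r-i}$, and the Leibniz rule gives $I^rI^{r'}\subseteq I^{r+r'}$. The coordinates in the next lemma are the usual privileged coordinates \cite{Bel,LM}.

\begin{lemma}\label{lem_coord}
Let $Y_j\in\cF^{w_j}$, $j=1,\dots,n$, form a basis at $x$. There are coordinates $z$ centred at $x$ with the following properties.
\begin{enumerate}
\item A germ lies in $I^r$ if and only if its Taylor series contains only monomials $z^\alpha$ with $[\alpha]\ge r$.
\item The vector field $\cE=\sum_jw_jz_j\partial_{z_j}$ equals $\sum_jf_jY_j$ with $f_j\in I^{w_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the chart $z\mapsto e^{z_nY_n}\circ\dots\circ e^{z_1Y_1}(x)$, in which $\partial_z^\alpha f(0)=Y_1^{\alpha_1}\cdots Y_n^{\alpha_n}f(x)$. For Part (1), it suffices to show that these functionals, for $[\alpha]\le r$, span every functional $f\mapsto Z_1\cdots Z_lf(x)$ with $Z_a\in\cF^{i_a}$ and $\sum_a i_a\le r$. We argue by induction on $l$. Modulo shorter words of weight at most $r$, the factors may be permuted. The leftmost factor, say in $\cF^i$, enters only through its value at $x$, so it may be replaced with a constant combination of the $Y_j$ with $w_j\le i$. We treat each factor in this way and then reorder.

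The entries $c_{ij}=Y_iz_j$ of the matrix of the frame $(Y_i)$ lie in $I^{w_j-w_i}$. By Cramer's rule, so do the entries $c^{ij}$ of its inverse. Since $\partial_{z_i}=\sum_jc^{ij}Y_j$, Part (2) holds with $f_j=\sum_iw_iz_ic^{ij}$.
\end{proof}

For a weighted bundle $E$, we filter germs of sections by $I^r(E)=\oplus_wI^{r-w}\,\Gamma(E_{[w]})$. If $\cP^r$ denotes the span of the $z^\alpha$ with $[\alpha]=r$, then
\begin{equation}\label{eq_jets}
J^r_xE:=I^r(E)/I^{r+1}(E)\cong\oplus_w\,\cP^{r-w}\otimes E_{[w],x}.
\end{equation}
Admissible operators preserve this filtration. Hence a weighted complex induces complexes $J^r_xE^\bullet$, finite dimensional in each degree. In the regular case, such weighted jets are used in \cite{Mor}.

\begin{definition}
A weighted complex is of \emph{finite type} if, for every $x\in M$ and every degree $k$, we have $H^k(J_x^rE^\bullet)=0$ for all large $r$.
\end{definition}

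This property is preserved by admissible equivalence. For the Rumin complex of a Carnot group, it follows from the Poincar\'e lemma for forms with polynomial coefficients.

\section{Lie filtrations and their models}\label{sec_models}

\subsection{Setting and definitions}
Let $V^1,V^2,\dots$ be weighted bundles with positive weights, and set $A^k=(V^k)^*$. We place $V^k$ in degree $k$ and form the free graded commutative algebra bundle $SV$. Its part of degree $k$ is a weighted bundle, whose space of sections we denote by $\Omega_V^k$. Besides a degree and a weight, a monomial has a \emph{length}, namely its number of factors.

Let $\rho:A^1\to TM$ be a bundle map, and let $d_V$ be a derivation of degree one of $\Omega_V^\bullet$ such that
$$
d_V^2=0\qquad\text{and}\qquad d_Vf=\rho^*df\quad\text{for } f\in C^\infty(M).
$$
Then $d_V=\partial+d_+$, where $\partial$ preserves length and $d_+$ strictly increases it. The derivation $\partial$ is $C^\infty(M)$-linear, maps $V^k$ to $V^{k+1}$ and satisfies $\partial^2=0$. The algebra morphism $\rho^*:\Omega^\bullet(M)\to\Omega_V^\bullet$ is a chain map, as one checks on $f$ and $df$. Comparing lengths gives $\partial\rho^*=0$.

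\begin{definition}\label{def_model}
We call $(\Omega_V^\bullet,d_V)$ a \emph{model} of $\cF$ if
\begin{itemize}
\item[(M1)] $\rho\,\Gamma(A^1_{[\le i]})=\cF^i$ for every $i$;
\item[(M2)] $d_V$ does not decrease weights;
\item[(M3)] $0\to T^*M\xrightarrow{\rho^*}V^1\xrightarrow{\partial}V^2\xrightarrow{\partial}\cdots$ is exact on every fibre.
\end{itemize}
The model is \emph{strict} if, for every $i$, the following sequence of modules is exact:
\begin{equation}\label{eq_strict}
\cdots\xrightarrow{\partial^*}\Gamma(A^2_{[\le i]})\xrightarrow{\partial^*}\Gamma(A^1_{[\le i]})\xrightarrow{\rho}\cF^i\to0 .
\end{equation}
\end{definition}

In dual homogeneous frames $(a_j)$ of $A^1$ and $(a^j)$ of $V^1$, we have $d_Vf=\sum_j(\rho(a_j)f)\,a^j$. Together with (M1), (M2) and the Leibniz rule, this shows that $d_V$ is admissible. So a model is a weighted complex. By a partition of unity, models and strict models restrict to open subsets.

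\begin{ex}\label{ex_regular}
If $\cF$ is regular, a Riemannian metric splits the filtration of $TM$ and makes $V^1=T^*M$ a weighted bundle. With $V^k=0$ for $k\ge2$, the de Rham complex is a strict model, and $\gr d$ is the base differential $d_0$ of \cite{FT}.
\end{ex}

\begin{lemma}\label{lem_compare}
Let $\phi:\Omega_V^\bullet\to\Omega_W^\bullet$ be a $C^\infty(M)$-linear morphism between differential graded algebras of the above form. Suppose that its length-preserving part $\phi_1:(V,\partial)\to(W,\partial)$ is a homotopy equivalence through bundle maps. Then $\phi$ is an equivalence. If both algebras are models, and if $\phi$ and these bundle maps are admissible, then $\phi$ is an admissible equivalence.
\end{lemma}

\begin{proof}
Tensor powers of a homotopy equivalence are homotopy equivalences, and symmetric powers are natural direct summands of tensor powers. So the length-preserving part $S\phi_1$ of $\phi$ is a homotopy equivalence for $\partial$. Its mapping cone therefore has a contraction $\kappa$ made of length-preserving bundle maps.

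Let $d_C$ be the differential of the cone of $\phi$. The operator $T=d_C\kappa+\kappa d_C$ commutes with $d_C$, and $T-\id$ strictly increases length. Length is bounded in each degree, so $T^{-1}$ is given in each degree by a finite Neumann series. The differential operator $\kappa T^{-1}$ contracts the cone of $\phi$, and its blocks provide a homotopy inverse of $\phi$ and both homotopies. Under the additional hypotheses, every operator in this argument is admissible.
\end{proof}

\begin{corollary}\label{cor_dR}
For every model, $\rho^*:\Omega^\bullet(M)\to\Omega_V^\bullet$ is an equivalence.
\end{corollary}

\begin{proof}
The sequence in (M3) splits, so $\rho^*:T^*M\to(V,\partial)$ is a homotopy equivalence through bundle maps. Apply the first assertion of Lemma \ref{lem_compare}, in which weights play no role.
\end{proof}

\subsection{Existence of models}\label{subsec_exist}
Both of our constructions start with the same step. Suppose that $A^1$ has a global frame $(a_j)$, homogeneous of weights $|a_j|$, and that $\rho$ satisfies (M1). We can then choose sections
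$$
[a_i,a_j]=-[a_j,a_i]\in\Gamma(A^1_{[\le|a_i|+|a_j|]})\qquad\text{with}\qquad\rho[a_i,a_j]=[\rho a_i,\rho a_j].
$$
We extend this to a skew bracket on $\Gamma(A^1)$ by the rule $[a,fb]=f[a,b]+(\rho(a)f)b$. The Jacobi identity may fail. Define a derivation $d'$ of $\Gamma(\wedge^\bullet V^1)$ by
\begin{equation}\label{eq_dprime}
d'f=\rho^*df,\qquad d'\alpha(a,b)=\rho(a)\alpha(b)-\rho(b)\alpha(a)-\alpha([a,b]).
\end{equation}
It does not decrease weights, and $d'\rho^*=\rho^*d$. In particular $d'^2$ vanishes on functions, so it is $C^\infty(M)$-linear. For $\alpha\in\Gamma(V^1)$ we have
\begin{equation}\label{eq_jac}
d'^2\alpha(a,b,c)=\alpha\big([[a,b],c]+[[b,c],a]+[[c,a],b]\big).
\end{equation}

\begin{proposition}\label{prop_free}
Every Lie filtration has a model with $V^k=0$ for $k\ge3$.
\end{proposition}

\begin{proof}
Choose $X_j\in\cF^{\upsilon_j}$, with $1\le j\le m$ and $1\le\upsilon_j\le s$, whose brackets of total weight at most $i$ generate $\cF^i$ for each $i$. In the subRiemannian case, take the given fields with $\upsilon_j=1$. Let $\mathfrak f$ be the free Lie algebra on generators $e_j$ of weights $\upsilon_j$. The Lie morphism $e_j\mapsto X_j$ defines a surjective bundle map
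$$
\rho:A^1:=M\times\mathfrak f_{[\le s]}\longrightarrow TM
$$
satisfying (M1). For constant homogeneous sections with $|a|+|b|\le s$, we take $[a,b]$ to be their bracket in $\mathfrak f$. The other brackets are chosen arbitrarily as above. By \eqref{eq_jac}, $d'^2\alpha$ vanishes on triples of total weight at most $s$. Hence it has only components of weight greater than $s$.

Let $V^2=(\ker\rho)^*$, with pure weight $s$, and let $\partial:V^1\to V^2$ be the restriction map. Then (M3) holds. Extend $\partial$ to a $C^\infty(M)$-linear derivation vanishing on $V^2$, and set
$$
\Psi(\alpha)=-d'^2\alpha-\partial d'\alpha,\qquad\alpha\in\Gamma(V^1).
$$
The map $\Psi$ vanishes on $\ker\partial=\rho^*\Omega^1(M)$, and $\Psi(f\alpha)=f\Psi(\alpha)+d'f\,\partial\alpha$. Hence there is a unique derivation $d_V$ with
$$
d_V=d'+\partial\quad\text{on }\Gamma(\wedge^\bullet V^1),\qquad d_V(\partial\alpha)=\Psi(\alpha).
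$$
By construction $d_V^2f=0$ and $d_V^2\alpha=0$. Since $d_V^2$ is a derivation and the elements $f$, $\alpha$, $d_V\alpha$ generate $\Omega_V^\bullet$, we obtain $d_V^2=0$.

It remains to check (M2). The map $\partial$ does not decrease weights, because those of $V^1$ are at most $s$. Both $d'^2\alpha$ and $\partial d'\alpha\in\Gamma(V^1\otimes V^2)$ have weight greater than $s$, so $d_V$ does not decrease weights on $V^2$ either.
\end{proof}

\subsection{Strict models}\label{subsec_strict}
This subsection adapts arguments of \cite{LLS} to weights. We call a module \emph{resolvable} if it has a resolution, possibly infinite, by finitely generated projective modules. We call $\cF$ resolvable if each $\cF^i$ is. We call $\cF$ \emph{locally analytic} if every point has a chart in which each $\cF^i$ is generated by finitely many real analytic vector fields.

\begin{lemma}\label{lem_analytic}
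A locally analytic Lie filtration of a compact manifold is resolvable.
\end{lemma}

\begin{proof}
The sheaf of real analytic functions is coherent by Oka's theorem, and the ring of smooth germs is flat over the ring of analytic germs \cite[Chapter VI]{Mal}. So the sheaf generated by $\cF^i$ has the following property: for every $l$, it locally has a partial resolution of length $l$ by free $C^\infty$-modules of finite rank.

By compactness, a sheaf with this property is a quotient of a free sheaf of finite rank. Sheaves of $C^\infty$-modules are fine, so taking sections is exact and Schanuel's lemma applies. It shows that the kernel of the quotient map has the property again. We iterate and take global sections.
\end{proof}

In the next lemma, $\partial V^{0}$ stands for $\rho^*T^*M$.

\begin{lemma}\label{lem_factor}
Assume that the sequences \eqref{eq_strict} are exact, and let $k\ge1$. If an admissible bundle map $\psi:V^k\to E$ vanishes on $\partial V^{k-1}$, then $\psi=\eta\partial$ for an admissible bundle map $\eta:V^{k+1}\to E$.
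\end{lemma}

\begin{proof}
By \eqref{eq_strict}, the transpose $\psi^*$ sends the projective module $\Gamma(E^*_{[w]})$ into $\partial^*\Gamma(A^{k+1}_{[\le w]})$. Lift it to $\Gamma(A^{k+1}_{[\le w]})$ for each $w$, and transpose back.
\end{proof}

\begin{proposition}\label{prop_strict}
A Lie filtration has a strict model if and only if it is resolvable. Any two strict models are admissibly equivalent.
\end{proposition}

\begin{proof}
If a strict model exists, then \eqref{eq_strict} resolves $\cF^i$. Conversely, assume that $\cF$ is resolvable.

\emph{The bundles.} Put $\cK_0^i=\cF^i$. Given resolvable modules $\cK_{k-1}^1\subseteq\dots\subseteq\cK_{k-1}^s$, let $A^k_{[i]}$, for $1\le i\le s$, be a trivial bundle whose frame we map to a finite generating set of $\cK^i_{k-1}$. In the subRiemannian case, we use $X_1,\dots,X_m$ for $\cF^1$. The kernels $\cK_k^i$ of the maps $\Gamma(A^k_{[\le i]})\to\cK_{k-1}^i$ form a chain, and they are resolvable by Schanuel's lemma. By induction we obtain exact sequences \eqref{eq_strict}. For $i=s$ the sequence splits, because $\Gamma(TM)$ is projective. This gives (M3).

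\emph{The differential.} Let $\Omega_{(k)}$ be the subalgebra generated by functions and by the sections of $V^1,\dots,V^k$. On $\Omega_{(1)}$ we set $d_+=d'$, as in \eqref{eq_dprime}. Suppose that $d_V=\partial+d_+$ has been defined as a derivation $\Omega_{(k)}\to\Omega_{(k+1)}$ that does not decrease weights, with $d_V^2=0$ on $\Omega_{(k-1)}$. For $j\le k$, we have $d_+\Gamma(V^j)\subseteq\Omega_{(j)}$ for reasons of degree.

Let $\nabla:\Gamma(V^{k+1})\to\Gamma(V^1\otimes V^{k+1})$ be the trivial connection followed by $\rho^*$, and put
$$
\psi(v)=-d_Vd_+v-\nabla\partial v,\qquad v\in\Gamma(V^k).
$$
We have
$$
d_Vd_+(fv)=f\,d_Vd_+v-d_Vf\,\partial v,\qquad\nabla\partial(fv)=f\nabla\partial v+d_Vf\,\partial v .
$$
So $\psi$ is a bundle map. It is admissible, and its values have degree $k+2$ and length at least two.

We check that $\psi$ vanishes on $\partial V^{k-1}$. If $k=1$ and $v=\rho^*df$, then $d_+v=\partial v=0$. If $k\ge2$ and $v=\partial u$, then $\partial v=0$, and $d_V^2u=0$ reads $d_+v=-d_Vd_+u$. Hence $\psi(v)=d_V^2d_+u=0$.

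By Lemma \ref{lem_factor}, $\psi=\eta\partial$ with $\eta$ admissible and with values of length at least two. We set $d_+=\nabla+\eta$ on $\Gamma(V^{k+1})$. Then $d_V^2v=d_+\partial v+d_Vd_+v=0$ for $v\in\Gamma(V^k)$, which completes the induction.

\emph{Uniqueness.} Let $\Omega_V^\bullet$ and $\Omega_W^\bullet$ be strict models. By (M1) and projectivity, there is an admissible bundle map $\phi:V^1\to W^1$ with $\phi\rho_V^*=\rho_W^*$. Suppose that $\phi$ has been defined as an admissible $C^\infty(M)$-linear algebra morphism on $\Omega_{(k)}$, with $\phi d_V=d_W\phi$ on $\Omega_{(k-1)}$. By the Leibniz rule,
$$
\psi(v)=d_W\phi v-\phi\,d_+v
$$
is an admissible bundle map on $V^k$. If $k=1$, it vanishes on $v=\rho_V^*df$. If $k\ge2$ and $v=\partial u=d_Vu-d_+u$, then
$$
\psi(v)=d_W^2\phi u-d_W\phi\,d_+u+\phi\,d_Vd_+u=0 .
$$
So Lemma \ref{lem_factor} defines $\phi$ on $V^{k+1}$ with $\phi\partial=\psi$, that is, with $\phi d_V=d_W\phi$ on $\Gamma(V^k)$. By induction we obtain an admissible morphism $\phi:\Omega_V^\bullet\to\Omega_W^\bullet$. In the same way we obtain $\phi'$ in the other direction.

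The chain map $\theta=\phi'_1\phi_1-\id$ of $(V,\partial)$ vanishes on $\rho_V^*T^*M$. Starting from $\eta=0$ on $V^1$, we solve $\eta\partial=\theta-\partial\eta$ degree by degree with Lemma \ref{lem_factor}. This is possible because the previous step gives $(\theta-\partial\eta)\partial=\partial\theta-\partial(\theta-\partial\eta)=0$. So $\phi_1'\phi_1$ is admissibly homotopic to the identity, and by symmetry so is $\phi_1\phi_1'$. Lemma \ref{lem_compare} concludes the proof.
\end{proof}

\subsection{Lie derivatives}
Fix a model. For $a\in\Gamma(A^1)$, let $\iota_a$ be the $C^\infty(M)$-linear derivation of degree $-1$ given by $\alpha\mapsto\alpha(a)$ on $V^1$ and by zero on the other $V^k$. Put
$$
\cL_a=d_V\iota_a+\iota_ad_V .
$$
This derivation commutes with $d_V$ and acts on functions as $\rho(a)$. In a local frame of $\Omega_V^k$, it is therefore the scalar operator $\rho(a)$ plus a matrix of functions. If $a\in\Gamma(A^1_{[\le i]})$, then $\iota_a$ and $\cL_a$ have graded order at most $i$.

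\begin{proposition}\label{prop_ft}
Every model is of finite type.
\end{proposition}

\begin{proof}
Fix $x$ and $k$. With the notation of Lemma \ref{lem_coord}, choose $a_j\in\Gamma(A^1_{[\le w_j]})$ with $\rho a_j=Y_j$, and let $e=\sum_jf_ja_j$. Since $f_j\in I^{w_j}$, the operator $\iota_e=\sum_jf_j\iota_{a_j}$ preserves the filtration $I^r(SV)$. So $\iota_e$ and $\cL_e$ act on each $J^r_x(SV)$.

In a homogeneous frame of $\Omega_V^k$, we have $\cL_e=\cE+B$ for a matrix of functions $B$. As $B$ preserves the filtration, its block $B_{w'w}$ has entries in $I^{w-w'}$. On \eqref{eq_jets}, this block acts through its Taylor component in $\cP^{w-w'}$, which is zero for $w'>w$. Thus $\cL_e$ is block triangular, with diagonal blocks $\id\otimes(r-w+B_{ww}(x))$. For large $r$ it is injective in degree $k$, hence bijective on the finite dimensional space of $k$-cocycles. Every such cocycle is then of the form $\cL_eu=d_V\iota_eu$ with $u$ a cocycle.
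\end{proof}

\section{Construction of subcomplexes on singular filtered manifolds}\label{sec_sub}

\subsection{Base differential and codifferential}
Fix a model $(\Omega_V^\bullet,d_V)$, and a metric on $SV$ for which different degrees and different weights are orthogonal. The \emph{base differential} is the bundle map $d_0=\gr d_V$. It satisfies $d_0^2=0$. Its rank may vary, so we invert only part of it.

\begin{definition}
A \emph{base codifferential} is a bundle map $\delta_0$ of $SV$, of degree $-1$ and preserving weights, such that $\delta_0^2=0$, the rank of $\delta_0$ is constant in each degree, and $\delta_0d_0$ is invertible on $\IM\delta_0$.
\end{definition}

The zero map is always a base codifferential. So is the transpose $d_0^t$ when $d_0$ has constant rank in each degree. Two further choices appear in the proofs of Theorems \ref{thm_main} and \ref{thm_canonical}.

\subsection{The complex $(E_0^\bullet,D)$ and its two constructions}\label{subsec_D}
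Let $\delta_0$ be a base codifferential. By Lemma \ref{lem_inv}, $\delta_0d_V$ has an admissible inverse on $\Gamma(\IM\delta_0)$. We define the admissible operators
\begin{align*}
h_0&=(\delta_0d_0)^{-1}\delta_0,&\Pi_0&=\id-d_0h_0-h_0d_0,\\
h&=(\delta_0d_V)^{-1}\delta_0,&P&=\id-d_Vh-hd_V,\\
\Box&=d_V\delta_0+\delta_0d_V,&L&=P\Pi_0+(\id-P)(\id-\Pi_0).
\end{align*}

\begin{lemma}\label{lem_P}
\begin{enumerate}
\item The model is the direct sum of the subcomplexes $\ker\Box$ and $\IM\Box$, and $P$ is the projection onto the first along the second.
\item The bundle map $\Pi_0$ is a projection, and $P\Pi_0P=P$, $\Pi_0P\Pi_0=\Pi_0$.
\item The operator $L$ has an admissible inverse.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h^2=0$ and $hd_Vh=h$, so $P$ is a projection. It commutes with $d_V$, and the definition of $h$ gives $\delta_0P=P\delta_0=0$. Hence $\Box$ vanishes on $\IM P$, and $\ker P$ consists of the sums $\alpha+d_V\beta$ with $\alpha,\beta\in\Gamma(\IM\delta_0)$. Applying $\delta_0$ shows that $\alpha$ and $\beta$ are unique. Since
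$$
\Box(\alpha+d_V\beta)=(\delta_0d_V\alpha)+d_V(\delta_0d_V\beta),
$$
the operator $\Box$ is bijective on $\ker P$. This proves Part (1).

In the same way, $\Pi_0$ is a projection and $\delta_0\Pi_0=\Pi_0\delta_0=0$. Both $h$ and $h_0$ vanish on $\ker\delta_0$ and take values in $\IM\delta_0$. Therefore $h_0P=Ph_0=0$ and $h\Pi_0=\Pi_0h=0$, which gives Part (2). Finally $\gr P=\Pi_0$, so $\gr L=\id$ and Lemma \ref{lem_inv} applies.
\end{proof}

On sections of the weighted bundles $E_0^\bullet:=\IM\Pi_0$, we consider the operators
$$
D:=L^{-1}d_VL\,\Pi_0\qquad\text{and}\qquad d_c:=\Pi_0\,d_VP\,\Pi_0 .
$$
For the model of Example \ref{ex_regular}, when $d_0$ has constant rank and $\delta_0=d_0^t$, these are the two differentials of \cite{FT}. The next theorem thus contains the result recalled in the introduction.

\begin{theorem}\label{thm_main}
Let $\cF$ be any Lie filtration of $M$. Then $\cF$ has a model, and the following hold.
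\begin{enumerate}
\item For every model and base codifferential, $D=d_c$. Moreover, $(E_0^\bullet,D)$ is a weighted complex, conjugate through $\Pi_0$ to $(\ker\Box,d_V)$ and admissibly equivalent to the model.
\item This complex is of finite type and is equivalent to the de Rham complex. In particular, it computes the de Rham cohomology of every open subset of $M$.
\item In the subRiemannian case, the model and the base codifferential can be chosen so that $E_0^0=M\times\bR$, $E_0^1=M\times\bR^m$ and $Df=(X_1f,\dots,X_mf)$. If $\cF$ is resolvable, this can be done with a strict model.
\end{enumerate}
\end{theorem}

\begin{proof}
A model exists by Proposition \ref{prop_free}. From $L\Pi_0=P\Pi_0$ and Lemma \ref{lem_P}, we get
$$
Ld_c=P\Pi_0Pd_V\Pi_0=Pd_V\Pi_0=d_VL\Pi_0,
$$
so $d_c=D$. By Lemma \ref{lem_P}, the maps $P:\Gamma(E_0)\to\ker\Box$ and $\Pi_0:\ker\Box\to\Gamma(E_0)$ are mutually inverse, and they conjugate $d_V$ to $d_c$. The chain maps $P:\Gamma(E_0)\to\Omega_V^\bullet$ and $\Pi_0P:\Omega_V^\bullet\to\Gamma(E_0)$ have composites $\id$ and $\id-d_Vh-hd_V$. This proves Part (1).

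Part (2) follows from Part (1), Proposition \ref{prop_ft} and Corollary \ref{cor_dR}, since differential operators restrict to open sets.

For Part (3), take the model built in Proposition \ref{prop_free} or in Proposition \ref{prop_strict}. In both, $A^1_{[1]}$ has a frame $e_1,\dots,e_m$ with $\rho e_j=X_j$, and $d_V=d'+\partial$ on $\Gamma(V^1)$. Let $w\ge2$. The module $\Gamma(A^1_{[\le w]})$ is generated by the sections
$$
a,\qquad[e_j,a],\qquad\partial^*b,\qquad\text{where } a\in\Gamma(A^1_{[\le w-1]}),\ b\in\Gamma(A^2_{[\le w]}).
$$
In the first model, this holds because the $e_j$ generate $\mathfrak f$. In the second, it follows from \eqref{eq_strict}, because $\cF^{w-1}$ and the $[X_j,\cF^{w-1}]$ generate $\cF^w$.

Let $\alpha\in\Gamma(V^1_{[w]})$ satisfy $d_0\alpha=0$ at a point $x$, so that $d_V\alpha(x)$ has weight greater than $w$. At $x$ we then have
$$
\alpha(a)=0,\qquad\alpha([e_j,a])=-d'\alpha(e_j,a)=0,\qquad\alpha(\partial^*b)=\partial\alpha(b)=0,
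$$
so $\alpha(x)=0$. Thus $d_0$ is injective on every fibre of $V^1_{[\ge2]}$. Let $\delta_0$ be the transpose of this restriction in degree two, and zero in the other degrees. It is a base codifferential with image $V^1_{[\ge2]}$. In degree zero $P=\Pi_0=\id$, and in degree one $\Pi_0$ is the projection onto $V^1_{[1]}$ along $V^1_{[\ge2]}$. Hence $Df=(X_1f,\dots,X_mf)$.
\end{proof}

\subsection{The canonical class and its smallest members}
Assume that $\cF$ is resolvable. By Lemma \ref{lem_analytic}, this holds if $M$ is compact and $\cF$ is locally analytic. We call a weighted complex on an open subset \emph{canonical} if it is admissibly equivalent to a strict model there. By Proposition \ref{prop_strict}, the canonical complexes on a given open set form a single class, which depends only on $\cF$. So do the numbers
$$
b_k(x):=\dim H^k(E^\bullet_x,\gr D),
$$
computed from any canonical complex near $x$. By Example \ref{ex_regular}, at a regular point they are the Betti numbers of the osculating Lie algebra.

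\begin{theorem}\label{thm_canonical}
Fix a strict model of $\cF$, a point $x\in M$ and an integer $l\geq 0$.
\begin{enumerate}
\item Every canonical complex near $x$ has $\rk E^k\ge b_k(x)$ for all $k$. There is a base codifferential near $x$ for which $\rk E_0^k=b_k(x)$ for all $k\le l$.
\item Any two canonical complexes with ranks $b_k(x)$ for $k\le l$ are conjugate, near $x$ and in degrees at most $l$, by admissible operators with admissible inverses.
\item Let $U$ be a connected open set of regular points on which every $b_k$ is constant. Then $d_0^t$ is a base codifferential on $U$. The resulting complex is conjugate in the same sense, on all of $U$ and in all degrees, to the complex of \cite{FT}.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality in Part (1) is immediate from the definition of $b_k$. Choose $\eps>0$ smaller than all the nonzero eigenvalues of $d_0^td_0$ at $x$ in degrees at most $l$. In these degrees, let $\pi_\eps$ be the spectral projection of $d_0^td_0$ for the eigenvalues greater than $\eps$. In higher degrees, let $\pi_\eps=0$. Near $x$, the number $\eps$ is not an eigenvalue in degrees at most $l$, so $\pi_\eps$ is smooth. It preserves weights.

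Put $\delta_0=\pi_\eps d_0^t$. Its image is $\IM\pi_\eps\subseteq\IM d_0^t$, so $\delta_0^2=0$, and $\delta_0d_0$ is invertible on this image. At $x$, we have $\delta_0=d_0^t$ in degrees at most $l+1$. So $E^k_{0,x}=\ker d_0\cap\ker d_0^t$ has dimension $b_k(x)$ for $k\le l$.

For Part (2), let $T$ be an admissible equivalence between the two complexes. In degrees at most $l$, their fibres at $x$ equal their cohomology for $\gr D$. Hence $\gr T$ is invertible in these degrees at $x$, and so near $x$. Now apply Lemma \ref{lem_inv}.

For Part (3), write $r_k$ for the rank of $d_0$ in degree $k$. Then $\rk(SV)^k=b_k+r_k+r_{k-1}$, so each $r_k$ is constant on $U$ by induction. The complex defined by $d_0^t$ and the complex of \cite{FT} are both canonical on $U$, with ranks $b_k$. The argument for Part (2) therefore applies at every point of $U$ and in every degree.
\end{proof}

\subsection{The length of the complex}
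We return to an arbitrary Lie filtration.

\begin{theorem}\label{thm_length}
Let $(E^\bullet,D)$ be a weighted complex of finite type that is equivalent to the de Rham complex. If $E^l=0$ for some $l\ge1$, then $\cF$ is regular. Consequently, such a complex of finite length exists if and only if $\cF$ is regular.
\end{theorem}

\begin{proof}
Fix $x\in M$. Differential operators act on Taylor series at $x$. By the formal Poincar\'e lemma, the complex of Taylor series of sections of $E^\bullet$ therefore has cohomology $\bR$, in degree zero. Since $E^l=0$, we may discard the degrees above $l$ without affecting this fact or the finite type property. Let $\widehat E$ be the resulting bounded complex of Taylor series.

By Lemma \ref{lem_coord}, the spaces $I^r(E)$ induce a complete and separated filtration $\widehat I^r$ of $\widehat E=\widehat I^0$, with quotients $J_x^rE$. As only finitely many degrees remain, there is an $r_0$ such that $J^r_xE$ is acyclic for all $r\ge r_0$. Solving order by order shows that $\widehat I^{r_0}$ is acyclic. So the finite dimensional complex $\widehat E/\widehat I^{r_0}$ has Euler characteristic one. It follows that
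$$
m_x(q):=\sum_{r\ge0}\chi(J^r_xE)\,q^r
$$
is a polynomial with $m_x(1)=1$.

On the other hand, $\sum_r\dim\cP^r\,q^r=\prod_j(1-q^{w_j(x)})^{-1}$. So \eqref{eq_jets} gives
$$
m_x(q)\prod_{j=1}^n\big(1-q^{w_j(x)}\big)=\sum_{k<l}\sum_w(-1)^k\rk E^k_{[w]}\;q^w=:p(q).
$$
The polynomial $p$ does not depend on $x$. Dividing by $(1-q)^n$, we find that
$$
w_1(x)\cdots w_n(x)=\lim_{q\to1}\frac{p(q)}{(1-q)^n}
$$
is constant on $M$. Since $1\le w_j(y)\le w_j(x)$ for $y$ near $x$, each $w_j$ is locally constant. Thus $\cF$ is regular.

Conversely, if $\cF$ is regular, the de Rham complex is a model, and it is of finite type by Proposition \ref{prop_ft}.
\end{proof}

\begin{corollary}
Let $\cF$ be resolvable. A point $x$ is regular if and only if $b_{n+1}(x)=0$. At a singular point, $b_k(x)\ge1$ for every $k$.
\end{corollary}

\begin{proof}
We always have $b_0(x)=1$. If $b_k(x)=0$ for some $k\ge1$, Theorem \ref{thm_canonical} gives a complex near $x$ with $E_0^k=0$. Then $x$ is regular by Theorems \ref{thm_main} and \ref{thm_length}. At a regular point, $b_{n+1}(x)=0$ by Example \ref{ex_regular}.
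\end{proof}

\begin{remark}
The finite type hypothesis cannot simply be omitted from Theorem \ref{thm_length}. If all $k$-forms are given the weight $ks$, the de Rham complex is a weighted complex for every $\cF$.
\end{remark}

\subsection{Case of compact subRiemannian manifolds}
Let $M$ be compact, and let $X_1,\dots,X_m$ be smooth vector fields as in Example \ref{ex_sR}. We do not assume that $\cF$ is regular or resolvable.

For $1<p<\infty$ and $r\in\mathbb N_0$, let $S^{r,p}$ be the space of functions $f$ such that $X_{j_1}\cdots X_{j_l}f\in L^p$ for all words of length $0\le l\le r$, with its natural norm. Since $S^{rs,p}$ lies in the classical Sobolev space of order $r$, we have $\cap_rS^{r,p}=C^\infty(M)$. We use the following result of Rothschild and Stein \cite[Theorem 16]{RS}. If $f\in L^p$ and $\sum_jX_j^2f\in S^{r,p}$, then $f\in S^{r+2,p}$, and $f$ belongs to the classical $L^p$ Sobolev space of order $2/s$. By the closed graph theorem,
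\begin{equation}\label{eq_RS}
\|f\|_{S^{r+2,p}}\le C\Big(\Big\|\sum_jX_j^2f\Big\|_{S^{r,p}}+\|f\|_{L^p}\Big),
\end{equation}
and the inclusion $S^{2,p}\subset L^p$ is compact.

We extend these norms to bundles by local frames and a finite partition of unity. For a section $u=\sum_wu_w$ of a weighted bundle whose weights are at most $N$, we put
$$
\|u\|_{N,p}=\sum_w\|u_w\|_{S^{N-w,p}} .
$$
If $T$ has graded order at most $r$, then $\|Tu\|_{N,p}\le C\|u\|_{N+r,p}$ whenever both sides are defined. In particular $\|Du\|_{N,p}\le C\|u\|_{N,p}$. The next theorem inverts $D$ in the same norms.

\begin{theorem}\label{thm_hodge}
For every model and base codifferential, there are linear maps $R$ and $Q$ on $\Gamma(E_0^\bullet)$, of degrees $0$ and $-1$, with the following properties.
\begin{enumerate}
\item We have $\id=R+DQ+QD$ and $DR=RD=0$.
\item In degree $k$, the map $R$ is a projection with smooth Schwartz kernel, and its range is isomorphic to $H^k(M;\bR)$.
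\item For $1<p<\infty$, and for every integer $N$ at least as large as all the weights in $\Omega_V^{k-1}$ and $\Omega_V^k$, there is a constant $C$ such that
$$
\|Qu\|_{N,p}\le C\|u\|_{N,p},\qquad u\in\Gamma(E_0^k).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $e_j\in\Gamma(A^1_{[1]})$ with $\rho e_j=X_j$. On $\Omega_V^\bullet$, define
$$
\sigma=-\sum_j\iota_{e_j}\cL_{e_j},\qquad\Delta=d_V\sigma+\sigma d_V=-\sum_j\cL_{e_j}^2 .
$$
Both operators have graded order at most two, and $\Delta$ commutes with $d_V$. In a local frame,
\begin{equation}\label{eq_Delta}
\Delta=-\sum_jX_j^2+\sum_jB_jX_j+B_0
\end{equation}
for matrices of functions $B_0,\dots,B_m$. The formal transpose $\Delta^t$ has the same form. Applying the scalar result to cut-off components, we see that $u\in S^{r+1,p}$ and $\Delta u\in S^{r,p}$ imply $u\in S^{r+2,p}$. In particular, a section $u\in S^{1,p}$ is smooth if $\Delta u$ is.

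\emph{Step 1: a Green operator.} Fix a degree $k$. Since $\cL_{e_j}^t+\cL_{e_j}$ is a bundle map, $\Delta+\lambda$ is coercive on $S^{1,2}$ for large $\lambda$. By the Lax--Milgram lemma, it has an inverse $T$ on $L^2$. This inverse takes values in $S^{2,2}$, so it is compact. By the regularity just noted, $T$ is a bijection on smooth sections, and $u\in L^2$ is smooth whenever $(\id-\lambda T)u=\Delta Tu$ is. The Riesz--Schauder theory of $\id-\lambda T$ now gives, for all large $\nu$,
$$
\Omega_V^k=\ker\Delta^\nu\oplus\IM\Delta^\nu .
$$
The first summand is finite dimensional, and $\Delta$ is bijective on the second. The second summand is the annihilator of $\ker(\Delta^t)^\nu$, which also consists of smooth sections. So the projection $R_1$ onto the first summand has a smooth kernel.

The differential $d_V$ preserves both summands. It therefore commutes with $R_1$ and with $G:=\Delta^{-1}(\id-R_1)$, and
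\begin{equation}\label{eq_homotopy}
\id-R_1=d_V(\sigma G)+(\sigma G)d_V .
\end{equation}

\emph{Step 2: the weighted estimate.} Let $u\in\Omega_V^k$. We omit $p$ from the notation. By \eqref{eq_RS} and \eqref{eq_Delta},
$$
\|u_w\|_{S^{N+2-w}}\le C\big(\|\Delta_{ww}u_w\|_{S^{N-w}}+\|u_w\|_{S^{N+1-w}}\big).
$$
For $v\ne w$, the block $\Delta_{wv}$ has entries in $\cD^1$ by \eqref{eq_Delta}. It also has entries in $\cD^{w-v+2}$, by the graded order of $\Delta$. Using the first bound for $v<w$ and the second for $v>w$, we obtain
$$
\|u_w\|_{S^{N+2-w}}\le C\Big(\|\Delta u\|_N+\|u\|_{N+1}+\sum_{v>w}\|u_v\|_{S^{N+2-v}}\Big).
$$
Descending induction on $w$ yields $\|u\|_{N+2}\le C(\|\Delta u\|_N+\|u\|_{N+1})$.

Taylor's formula along the flow of $X_j$ gives
$$
\|X_jf\|_{L^p}\le C\big(t\|X_j^2f\|_{L^p}+t^{-1}\|f\|_{L^p}\big),\qquad0<t\le1 .
$$
By induction on $r$, it follows that $\|f\|_{S^{r+1}}\le\eps\|f\|_{S^{r+2}}+C_\eps\|f\|_{L^p}$ for every $\eps>0$. We can therefore absorb the term $\|u\|_{N+1}$:
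\begin{equation}\label{eq_max}
\|u\|_{N+2}\le C\big(\|\Delta u\|_N+\|u\|_{L^p}\big).
\end{equation}

On $\ker R_1$, the last term may be dropped. Otherwise there would be $u_i\in\ker R_1$ with $\|u_i\|_{L^p}=1$ and $\|\Delta u_i\|_N\to0$. By \eqref{eq_max}, a subsequence would converge, weakly in $S^{2,p}$ and strongly in $L^p$, to some $u\neq0$ with $\Delta u=0$ and $R_1u=0$. Such a $u$ is smooth, so $u=R_1u=0$, a contradiction. Hence
\begin{equation}\label{eq_bound}
\|\sigma Gu\|_N\le C\|Gu\|_{N+2}\le C'\|(\id-R_1)u\|_N\le C''\|u\|_N .
\end{equation}

\emph{Step 3: transfer to $E_0^\bullet$.} The complex $\IM R_1$ is finite dimensional in each degree. On it we can write $\id=\pi+d_V\tau+\tau d_V$ with $d_V\pi=\pi d_V=0$. On $\Gamma(E_0^\bullet)$, put
$$
R_2=\Pi_0P\,\pi R_1\,P,\qquad Q_2=\Pi_0P\,(\sigma G+\tau R_1)\,P .
$$
Recall that $P$ and $\Pi_0P$ are chain maps whose composite on $\Gamma(E_0^\bullet)$ is the identity. So \eqref{eq_homotopy} gives $\id=R_2+DQ_2+Q_2D$, and $DR_2=R_2D=0$. It follows that $R_2=R_2^2+DQ_2R_2$ and $R_2^3=R_2^2$.

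Set $R=R_2^2$ and $Q=Q_2+Q_2R_2$. Then Part (1) holds, and $R$ is a projection with smooth kernel. By Part (1), its range contains exactly one representative of each cohomology class of $D$, so Part (2) follows from Theorem \ref{thm_main}. Part (3) follows from \eqref{eq_bound}, because $P$ and $\Pi_0$ are admissible, while $\tau R_1$ and $R_2$ have smooth kernels.
\end{proof}

\appendix

\section{Case of the Grushin plane}\label{sec_grushin}

On $\bR^2$, let $X=\partial_x$, $Y=x\partial_y$ and $Z=[X,Y]=\partial_y$. We consider the filtration generated by $X$ and $Y$.

\subsubsection*{Description of the model}
Take generators $\xi,\eta,\zeta$ of degree one and weights $1,1,2$, and a generator $\kappa$ of degree two and weight $2$. Set
$$
d_Vf=Xf\,\xi+Yf\,\eta+Zf\,\zeta,\qquad d_V\xi=d_V\kappa=0,\qquad d_V\eta=\kappa,\qquad d_V\zeta=-\xi\eta-x\kappa .
$$
The module $\cF^1$ is free on $X,Y$, and the relations between $X,Y,Z$ are freely generated by $Y-xZ=0$. So this is a strict model.

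\subsubsection*{Description of $d_0$ and $\delta_0$}
We have $d_0\zeta=-\xi\eta-x\kappa$, and $d_0$ vanishes on the other generators. Let $\delta_0(\xi\eta\kappa^j)=-\zeta\kappa^j$, and let $\delta_0$ vanish on all other monomials. This is a base codifferential on the whole plane.

\subsubsection*{Computation of $D$}
We identify $E_0$ with $\ker\delta_0/\IM\delta_0$. To compute $D$ on a class, we take its unique representative $u$ with $\delta_0d_Vu=0$, and then the class of $d_Vu$. Sections of degrees $2j+1$ and $2j+2$ are written respectively as
$$
(a\xi+b\eta)\kappa^j+g\,\xi\eta\zeta\kappa^{j-1}\qquad\text{and}\qquad(p\,\xi\zeta+q\,\eta\zeta+r\kappa)\kappa^j,
$$
with $g=0$ when $j=0$. We find $Df=(Xf,Yf)$ and
\begin{align*}
D(a,b,g)&=(Xc-Za-g,\ Yc-Zb,\ b-xc),\qquad\text{where }c=Xb-Ya-xg,\\
D(p,q,r)&=(Xr+xp,\ Yr+xq,\ Xq-Yp).
\end{align*}
Since $\gr D=0$ on the singular line $x=0$, the numbers $b_k$ there are $1,2,3,3,3,\dots$ Away from this line they are $1,2,1,0,\dots$

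In degree one, the first two components of $D$ are the integrability conditions inherited from the Heisenberg group; compare \cite{CCE}. They do not suffice: the pair $(a,b)=(0,1)$ satisfies both but is not of the form $(Xf,Yf)$. The third component, which comes from the generator $\kappa$, excludes it.

\section{Case of the Martinet distribution}

On $\bR^3$, let $X=\partial_x$, $Y=\partial_y+\frac{x^2}2\partial_z$, $Z=[X,Y]=x\partial_z$ and $W=[X,Z]=\partial_z$. We again consider the filtration generated by $X$ and $Y$. The modules $\cF^1$ and $\cF^2$ are free, and the relations between the four fields are freely generated by $Z-xW=0$.

A strict model therefore has generators $\xi,\eta,\zeta,\omega$ dual to $X,Y,Z,W$, of weights $1,1,2,3$, and a generator $\kappa$ of degree two and weight $3$. Its differential is given by
$$
d_V\xi=d_V\eta=d_V\kappa=0,\qquad d_V\zeta=-\xi\eta+\kappa,\qquad d_V\omega=-\xi\zeta-x\kappa .
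$$
On the surface $x=0$, the complex $(SV,d_0)$ is the tensor product of $\bR[\kappa]$ with the Chevalley--Eilenberg complex of the Engel algebra. The latter has Betti numbers $1,2,2,2,1$. So the numbers $b_k$ on this surface are $1,2,3,4,4,4,\dots$ Away from it, Theorem \ref{thm_canonical} returns Rumin's contact complex, with ranks $1,2,2,1$.

\begin{remark}\label{rem_jump}
If we keep $\cF^1$ but declare $\cF^2=\Gamma(T\bR^3)$, we obtain a regular filtration. Its osculating algebra is the Heisenberg algebra for $x\neq0$ and is abelian for $x=0$. The orthogonal projection onto $\ker d_0\cap\ker d_0^t$ is then discontinuous. This shows that the second condition on ranks in the introduction does not follow from the first. Theorem \ref{thm_main} applies to this filtration as well.
\end{remark}

\end{document}
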